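\documentclass{article}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{times}
\usepackage{amsmath}
\usepackage{fullpage}

\title{An Area Proof of the Greedy Bound\\ for Weakly Supermodular Set Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fstop}{f_{\operatorname{stop}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
This note reproves the greedy extension theorem of Boutsidis, Liberty and Sviridenko.
Let $f$ be weakly-$\alpha$-supermodular and let $S^*$ have at most $k$ elements.
The theorem says that $\lceil \alpha k\ln(f(S_0)/E)\rceil$ greedy steps from any set $S_0$ bring $f$ down to at most $f(S^*)+E$.
The proof here is one comparison of areas: each step uses at least one unit of the area under the hyperbola $\alpha k/u$, and only $\alpha k\ln(f(S_0)/E)$ units are available.
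It needs no recurrence and no exponential estimate.
The device is classical, and the saving over the short original proof is modest.
We also reduce the longest proof of the original paper, for sparse multiple linear regression, to one chain of inequalities that holds for matrices of any rank.
\end{abstract}

\section{Introduction}
Choosing cluster centers, regression variables or representative columns of a matrix are all instances of one task.
A cost $f:2^{[n]}\to\R_+$ is given, where $[n]=\{1,\dots,n\}$, and we want a set of at most $k$ elements whose cost is small.
Boutsidis, Liberty and Sviridenko \cite{BLS} (see also the conference version \cite{LS}) identified a property of such costs, weak-$\alpha$-supermodularity, which we recall in Section~\ref{weak}.
Their main theorem is that, under this property, a few greedy additions make any initial solution nearly as good as the best set of size $k$.

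Their proof follows the pattern of Nemhauser, Wolsey and Fisher \cite{NWF}.
It shows that the gap between the current cost and the optimum contracts at every step, solves the recurrence, and compares the solution with an exponential.
The same pattern underlies the guarantees for weakly submodular maximization \cite{DK,EKDN}.

The theorem, however, only asks for a count of steps, and the steps can be counted directly.
When the gap is $u$, the greedy algorithm gains at least $u/(\alpha k)$, so it spends at most $\alpha k/u$ steps per unit of progress.
The number of steps is therefore bounded by an area under the curve $\alpha k/u$, and this area is the logarithm in the theorem.
Section~\ref{main} makes this exact.

This way of counting is borrowed.
It is the continuous form of the harmonic sum in the analysis of greedy covering \cite{Chvatal,Wolsey}, and Karp, Upfal and Wigderson \cite{KUW} bound the running times of decreasing processes by such integrals.
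The closest argument is the logarithmic potential in the multiplicative drift theorem of Doerr, Johannsen and Winzen \cite[Theorem~3]{DJW}.
None of these results is used below.
The proof has fewer steps than the one in \cite{BLS}, but it is not a new method, and we do not claim that it is strictly simpler than every known argument that could be adapted to this theorem.

The saving is larger for the main application.
In Section~\ref{smlr} we verify weak supermodularity for regression without the orthogonalization and the comparison of singular values used in \cite{BLS}.

\section{Weakly Supermodular Set Functions}\label{weak}
All set functions in this note are non-negative and non-increasing, so $0\le f(S\cup T)\le f(S)$ for all $S,T\subseteq[n]$.

\begin{definition}[\cite{BLS}]
Let $\alpha\ge1$. Such a function $f$ is \emph{weakly-$\alpha$-supermodular} if, whenever $T\not\subseteq S$,
\begin{equation}\label{def}
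f(S)-f(S\cup T)\le \alpha\,|T\setminus S|\,\max_{i\in T\setminus S}\,[f(S)-f(S\cup\{i\})]\ .
\end{equation}
\end{definition}
In words, the joint gain of $r$ new elements is at most $\alpha r$ times the gain of the best one among them.

\section{Greedy Extension Algorithm}\label{main}
Fix a weakly-$\alpha$-supermodular function $f$, an integer $k\ge1$, and a set $S^*$ with $|S^*|\le k$.
The case of interest is a set $S^*$ of minimum cost, but the proofs do not need this.
The initial set $S_0$ may have any size, and ties are broken arbitrarily.

\begin{algorithm}[h!]
\begin{algorithmic}
\STATE {\bf input:} $f$, $\alpha$, $k$, $S_0$, and an error $E>0$
\STATE $\tau\gets\lceil\alpha k\ln(f(S_0)/E)\rceil$ if $f(S_0)>E$, and $\tau\gets0$ otherwise
\FOR {$t=1,\dots,\tau$}
  \STATE $S_t\gets S_{t-1}\cup\{i\}$, where $i\in[n]$ minimizes $f(S_{t-1}\cup\{i\})$
\ENDFOR
\STATE {\bf output:} $S_\tau$
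\end{algorithmic}
\caption{Greedy extension \cite{BLS}}\label{greedy}
\end{algorithm}

\begin{theorem}[{\cite[Theorem 1]{BLS}}]\label{additive}
The output of Algorithm~\ref{greedy} satisfies $|S_\tau|\le|S_0|+\tau$ and $f(S_\tau)\le f(S^*)+E$.
\end{theorem}
\begin{proof}
Each step adds at most one element.
Put $g_t=f(S_t)-f(S^*)$, so that $f(S_0)\ge g_0\ge g_1\ge\cdots$, and suppose that $g_\tau>E$.
For $1\le t\le\tau$, no element gains more at step $t$ than the greedy gain $g_{t-1}-g_t$.
Hence monotonicity and \eqref{def} give
\begin{equation}\label{step}
0<g_{t-1}\le f(S_{t-1})-f(S_{t-1}\cup S^*)\le\alpha k\,(g_{t-1}-g_t)\ .
\end{equation}
So the rectangle with base $[g_t,g_{t-1}]$ and height $\alpha k/g_{t-1}$ has area at least $1$.
These $\tau$ rectangles stand side by side under the decreasing curve $\alpha k/u$, which gives the contradiction
\[
\tau\ \le\ \int_{g_\tau}^{g_0}\frac{\alpha k}{u}\,du\ <\ \int_{E}^{f(S_0)}\frac{\alpha k}{u}\,du\ =\ \alpha k\ln\frac{f(S_0)}{E}\ \le\ \tau\ .\qedhere
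\]
\end{proof}

Inequality \eqref{step} is the definition applied to $S^*$, and it is also the starting point of \cite{BLS}.
From there the original proof
1) rearranges it into a contraction by the factor $1-1/(\alpha k)$ and iterates, using that this factor is non-negative,
2) replaces the exponent $\tau$ by its unrounded value, which requires setting aside the easy case $g_0<0$, and
3) applies $1-z\le e^{-z}$.
The proof above replaces all three steps by the fact that $1/u$ decreases and the definition of the logarithm.
Relative to the potential argument of \cite{DJW}, the only difference is that the rectangles make its inequality $\ln(a/b)\ge(a-b)/a$ visible, so it need not be derived separately.

The other two forms of the guarantee in \cite{BLS} follow by choosing $E$.

\begin{theorem}\label{multiplicative}
Let $f(S_0)\le\rho f(S^*)$ and $0<\eps\le\rho$.
After $\lceil\alpha k\ln(\rho/\eps)\rceil$ greedy steps from $S_0$, the cost is at most $(1+\eps)f(S^*)$.
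\end{theorem}
\begin{proof}
If $f(S_0)=0$ there is nothing to prove.
Otherwise apply Theorem~\ref{additive} with $E=\eps f(S_0)/\rho\le\eps f(S^*)$.
(The division by $\rho$ is needed, and is omitted in the proof of \cite[Theorem~2]{BLS}.)
\end{proof}

\begin{theorem}\label{stopping}
Let $\phi<\fstop<f(S_0)$, and suppose that some set of $k$ elements has cost at most $\phi$.
If the greedy steps are stopped as soon as the cost is at most $\fstop$, then the resulting set $S$ satisfies
\[
|S|\le|S_0|+\left\lceil\alpha k\ln\frac{f(S_0)}{\fstop-\phi}\right\rceil\ .
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{additive} with that set as $S^*$ and with $E=\fstop-\phi$, noting that $E<f(S_0)$ because $\phi\ge0$.
\end{proof}

\section{Sparse Multiple Linear Regression}\label{smlr}
Let $X\in\R^{m\times n}$ have unit columns $x_1,\dots,x_n$, and let $Y\in\R^{m\times\ell}$.
Write $X_S$ for the matrix of the columns indexed by $S$ and $X_S^+$ for its pseudo-inverse.
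Then $P_S=X_SX_S^+$ is the orthogonal projection onto the span of these columns, with $P_\emptyset=0$.
The least squares error of fitting $Y$ from them is the non-negative, non-increasing function
\[
f(S)=\|Y-P_SY\|_F^2\ .
\]

\begin{lemma}[\cite{BLS}]\label{regression}
This function is weakly-$\alpha$-supermodular with $\alpha=\max_{U\ne\emptyset}\|X_U^+\|_2^2$.
\end{lemma}
\begin{proof}
Singletons $U$ show that $\alpha\ge1$.
Fix $S$ and let $R=Y-P_SY$.
For every $U\supseteq S$ we have $Y-P_UY=R-P_UR$, so $f(S)-f(U)=\|P_UR\|_F^2$ by Pythagoras.
Take $U=S\cup T$.
Since $P_U=P_U^\top=(X_U^+)^\top X_U^\top$ and $x_i^\top R=0$ for $i\in S$,
\[
f(S)-f(S\cup T)=\|(X_U^+)^\top X_U^\top R\|_F^2
\le\alpha\sum_{i\in T\setminus S}\|x_i^\top R\|_2^2
\le\alpha\sum_{i\in T\setminus S}\|P_{S\cup\{i\}}R\|_F^2\ .
\]
The last step holds because $x_i$ is a unit vector in the range of $P_{S\cup\{i\}}$.
The $i$th term of the last sum is $f(S)-f(S\cup\{i\})$, and \eqref{def} follows.
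\end{proof}

For $\ell=1$ and independent columns, this bound is due to Das and Kempe \cite[Lemma~2.4]{DK}.
The idea of comparing both the joint gain and the single gains with the correlations $x_i^\top R$ is that of Elenberg, Khanna, Dimakis and Negahban \cite[Theorem~1]{EKDN}, specialized here to least squares.
The proof in \cite{BLS} instead projects the new columns away from the old ones, renormalizes them, and compares the smallest singular values of two matrices.
That route needs extra care when columns are dependent, whereas the identity $P_U=(X_U^+)^\top X_U^\top$ holds at every rank.

\section{Sparse Regression and Column Subset Selection}
The two consequences drawn in \cite{BLS} now follow, with $\alpha$ as in Lemma~\ref{regression}.

Sparse regression, studied by Natarajan \cite{Natarajan}, is the case in which $Y$ is a single vector $y$.
Suppose that $k$ columns achieve error at most $E/4$, where $0<E<\|y\|_2^2$.
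By Theorem~\ref{stopping} with $S_0=\emptyset$, $\phi=E/4$ and $\fstop=E$, the greedy algorithm reaches error at most $E$ using at most
\[
\left\lceil\alpha k\ln\frac{4\|y\|_2^2}{3E}\right\rceil
\]
columns.

Column subset selection is the case $Y=X$.
By Theorem~\ref{multiplicative}, adding at most $\lceil\alpha k\ln(\rho/\eps)\rceil$ greedy columns to any $\rho$-approximate solution brings its error within a factor $1+\eps$ of that of the best $k$ columns.

\begin{thebibliography}{10}

\bibitem{BLS}
C.~Boutsidis, E.~Liberty, and M.~Sviridenko.
Greedy minimization of weakly supermodular set functions.
arXiv:1502.06528, 2015.

\bibitem{LS}
E.~Liberty and M.~Sviridenko.
Greedy minimization of weakly supermodular set functions.
In \emph{APPROX/RANDOM}, 2017.

\bibitem{NWF}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
An analysis of approximations for maximizing submodular set functions I.
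\emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem{DK}
A.~Das and D.~Kempe.
Submodular meets spectral: Greedy algorithms for subset selection, sparse approximation and dictionary selection.
In \emph{ICML}, 2011. arXiv:1102.3975.

\bibitem{EKDN}
E.~R. Elenberg, R.~Khanna, A.~G. Dimakis, and S.~Negahban.
Restricted strong convexity implies weak submodularity.
\emph{Annals of Statistics}, 46(6B):3539--3568, 2018. arXiv:1612.00804.

\bibitem{Chvatal}
V.~Chv\'atal.
A greedy heuristic for the set-covering problem.
\emph{Mathematics of Operations Research}, 4(3):233--235, 1979.

\bibitem{Wolsey}
L.~A. Wolsey.
An analysis of the greedy algorithm for the submodular set covering problem.
\emph{Combinatorica}, 2(4):385--393, 1982.

\bibitem{KUW}
R.~M. Karp, E.~Upfal, and A.~Wigderson.
The complexity of parallel search.
\emph{Journal of Computer and System Sciences}, 36(2):225--253, 1988.

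\bibitem{DJW}
B.~Doerr, D.~Johannsen, and C.~Winzen.
Multiplicative drift analysis.
\emph{Algorithmica}, 64(4):673--697, 2012. arXiv:1101.0776.

\bibitem{Natarajan}
B.~K. Natarajan.
Sparse approximate solutions to linear systems.
\emph{SIAM Journal on Computing}, 24(2):227--234, 1995.

\end{thebibliography}
\end{document}
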